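# Killing spinors of arbitrary weight on Lorentzian Einstein–Weyl spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally, in every dimension $n\ge3$, the Lorentzian Einstein–Weyl spaces that carry a Killing spinor of any complex weight and any complex Killing function. Earlier classifications covered parallel spinors, for which only one weight occurs on a non-closed space. For $n\ge4$ we find exactly two further real weights, each realised by a family of anti-de Sitter waves governed by one linear equation. In odd dimensions there is also a line of complex weights, realised by bundles over Kähler–Einstein manifolds. None of these further spaces has a parallel spinor.

Chapter 6 of Palomo-Lozano's thesis [1], based on work with Meessen and Ortín [2], applies supergravity methods to Lorentzian Einstein–Weyl (EW) geometry. It describes the EW spaces with a parallel spinor of one particular weight, and ends by asking whether other spinorial equations lead to more general EW spaces. Dikarev and Galaev [3] later treated parallel spinors of every real weight. They showed that on a non-closed EW space only the weight of [1, 2] survives, so changing the weight alone gives nothing new.

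Here we also add a mass term, and study

$$\nabla_a\epsilon=kA_a\epsilon+\tfrac12\gamma_{ab}A^b\epsilon+\tfrac12m\,\gamma_a\epsilon .\tag{1}$$

In this equation $A$ is the Weyl 1-form, $\epsilon$ is a Dirac spinor, the weight $k$ is a complex constant and the mass $m$ is a complex function. The rule of [1] is the case $k=(4-n)/4$, $m=0$. For real $k$, eq. (1) was studied by Buchholz [4] in Riemannian signature. He showed that above three dimensions a non-zero real Killing density, in his conventions, forces the Weyl structure to be exact.

Lorentzian signature turns out to be less rigid. We solve (1) together with the EW equations, with no assumption on $k$, $m$ or the type of the spinor. Non-closed solutions exist precisely for the following weights.

| dimension | weights $k$ |
|---|---|
| $n$ even | $\frac{4-n}{4}$, $\;-\frac{n(n-3)}{4(n-1)}$, $\;\frac12$ |
| $n\ge5$ odd | $\frac{4-n}{4}$, $\;-\frac{n(n-3)}{4(n-1)}$, $\;\frac12+i\mathbb R$ |
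| $n=3$ | $\mathbb R$, $\;\frac12+i\mathbb R$ |

Section 1 derives the integrability condition and solves it algebraically. Section 2 treats the timelike solutions. Sections 3 and 4 treat the null solutions without and with mass, and section 5 the remaining three-dimensional cases. Section 6 states the full classification. The appendix contains the geometric data for Kundt metrics.

## 1. The spinorial rule and its integrability condition

We use mostly plus signature, opposite to [1]. The gamma matrices obey $\{\gamma_a,\gamma_b\}=2g_{ab}$, with $\gamma_0$ anti-Hermitian and the others Hermitian. Vectors are identified with 1-forms, and a dot denotes Clifford multiplication. For a 2-form we put $F\cdot=F_{ab}\gamma^{ab}$ and $F_X=\imath_XF$.

The replacement $\gamma_a\to-\gamma_a$ only reverses the sign of $m$, and we use it freely. All fields are smooth and the analysis is local. A non-trivial solution of (1) has no zeros.

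The Weyl connection obeys $Dg=2A\otimes g$. It is *closed* if $F=dA$ vanishes. Eq. (1) is invariant under

$$g\to e^{2\sigma}g,\qquad A\to A+d\sigma,\qquad \epsilon\to e^{k\sigma}\epsilon,\qquad m\to e^{-\sigma}m.\tag{2}$$

With $P^g$ the Schouten tensor of $g$, define

$$P_{ab}=P^g_{ab}+\nabla_aA_b+A_aA_b-\tfrac12A^2g_{ab}.\tag{3}$$

The EW condition is $P_{(ab)}=p\,g_{ab}$, and the scalar curvature of $D$ is then $2n(n-1)p$. We abbreviate

$$q=k-\tfrac12,\qquad c=\tfrac12+\frac{2q}{n-2},\qquad \kappa=\frac{q}{(n-1)(n-2)},\qquad M=dm+mA.\tag{4}$$

The weight of [1] corresponds to $c=0$. Note that $dM+A\wedge M=mF$, and that (1) can be written as

$$\nabla_X\epsilon=qA(X)\epsilon+\tfrac12X\cdot(A+m)\cdot\epsilon.\tag{5}$$

### 1.1 Bilinears

With $\bar\epsilon=i\epsilon^\dagger\gamma_0$, the bilinears $\Sigma=\bar\epsilon\epsilon$, $V_a=i\bar\epsilon\gamma_a\epsilon$ and $\Phi_{ab}=i\bar\epsilon\gamma_{ab}\epsilon$ are real. Let the subscripts 1 and 2 on $k$, $m$ and $c$ denote real and imaginary parts. Eq. (1) gives

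$$\begin{aligned}d\Sigma&=2k_1\Sigma A+m_2V,\\ \nabla_aV_b&=2k_1A_aV_b-V_aA_b+\big(A(V)-m_2\Sigma\big)g_{ab}-m_1\Phi_{ab}.\end{aligned}\tag{6}$$

For $\ell=e_0+e_1$ in any orthonormal frame, $V(\ell)=\epsilon^\dagger(1-\gamma_0\gamma_1)\epsilon\ge0$, with equality exactly when $\ell\cdot\epsilon=0$. Hence $V$ is non-zero and causal. It is null exactly when a non-zero real vector annihilates $\epsilon$, and that vector is then proportional to $V$.

In the null case, take $\bar\ell$ with $g(\ell,\bar\ell)=1$. Then $2\Sigma=\bar\epsilon\{\ell\cdot,\bar\ell\cdot\}\epsilon=0$. By (6), *$m$ is real on any open set where $V$ is null.*

### 1.2 Integrability

Put $U=A\cdot+\,m$, so that $U\gamma_aU=2A_aU+(m^2-A^2)\gamma_a$. The connection defined by (5) then has curvature

$$\Omega_{ab}=\tfrac14C_{ab}\cdot-\,qF_{ab}+\gamma_{[a}Y_{b]},\qquad Y_a=P_{ab}\gamma^b+M_a+\tfrac12m^2\gamma_a,$$

where $C$ is the Weyl tensor of $g$. Since $P_{[ab]}=\frac12F_{ab}$, contraction with $\gamma^a$ gives

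$$2\gamma^a\Omega_{ab}=(n-2)I_b+\gamma_b\gamma^aI_a,\tag{7}$$

$$I_a=\big(P_{(ab)}+\tfrac12m^2g_{ab}+cF_{ab}\big)\gamma^b+M_a-\kappa\gamma_aF\cdot.\tag{8}$$

A solution of (1) is annihilated by (7). Contracting once more gives $\gamma^aI_a\epsilon=0$, and therefore $I_a\epsilon=0$. This holds in any signature. On an EW space it reads

$$\big(cF_X+M(X)\big)\cdot\epsilon=X\cdot(\kappa F-s)\cdot\epsilon,\qquad s=p+\tfrac12m^2.\tag{9}$$

If $c=m=0$, the trace $\gamma^aI_a\epsilon=0$ gives, even without the EW condition,

$$F\cdot\epsilon=-\tfrac{4(n-1)}{n}\,P^a{}_a\,\epsilon.\tag{10}$$

As in [1], only one EW equation has to be imposed in the null case.

**Lemma 1.** *Let $\epsilon$ solve (1) with $k,m$ real and $V$ null. Suppose that $(cF_X+M(X))\cdot\epsilon=\tau_1X\cdot\epsilon$ for all $X$ and $F\cdot\epsilon=\tau_2\epsilon$, with $\tau_1,\tau_2$ real. Then the space is EW if and only if $P(N,N)=0$ for one null vector field $N$ with $g(N,V)\neq0$.*

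*Proof.* The condition $I_a\epsilon=0$ becomes $(P_{(ab)}-\tau g_{ab})\gamma^b\epsilon=0$ with $\tau$ real. Each row of this symmetric tensor is therefore proportional to $V$, so the tensor is a multiple of $V_aV_b$. ∎

### 1.3 Algebraic analysis

**Lemma 2.** *If $\zeta$ is a complex 1-form, $\epsilon\ne0$ and $\zeta(X)\epsilon=X\cdot\eta$ for all $X$, then $\zeta=0$ and $\eta=0$.*

*Proof.* The complex kernel of $\zeta$ has dimension at least $n-1>n/2$. It therefore contains a non-null vector, which forces $\eta=0$. ∎

**Lemma 3.** *Let $F\ne0$ be a real 2-form, $Z$ a complex 1-form and $\epsilon\neq0$. Suppose that for some spinor $\eta$ and all $X$,*

$$\big(F_X+Z(X)\big)\cdot\epsilon=X\cdot\eta.\tag{11}$$

*Then $Z$ is real and non-zero, $F_Z=0$, $\eta=Z\cdot\epsilon$ and $F\cdot\epsilon=(n-1)Z\cdot\epsilon$. For $n=3$ we have $Z=\pm\star F$. For $n\ge4$ one of the following holds.*

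*(i) $Z$ is null, $Z\cdot\epsilon=0$ and $F=Z\wedge\nu$, where $\nu\perp Z$ is a unit vector with $\nu\cdot\epsilon=-\epsilon$.*

*(ii) $n$ is odd, $Z$ is timelike, and $Z^\perp$ is an orthogonal sum of planes $\Pi_j$. For $i\ne j$, the spinor $\epsilon$ is fixed by a spin lift of the map that equals $-1$ on $\Pi_i\oplus\Pi_j$ and $+1$ on its orthogonal complement.*

*Proof.* The formula for $F\cdot\epsilon$ follows from $\eta=Z\cdot\epsilon$ by contracting (11) with $\gamma^a$.

For $n=3$, $\gamma_{ab}$ is $\pm$ the dual of $\gamma_a$. So there is a real $Z_0=\pm\star F$ with $F_X\cdot+\,Z_0(X)=X\cdot Z_0\cdot$ as matrices. Subtract this from (11) and apply Lemma 2.

Let $n\ge4$. By the normal form of a Lorentz generator, the tangent space is an orthogonal sum $\Pi_1\oplus\dots\oplus\Pi_r\oplus T_0$ of non-degenerate $F$-invariant subspaces. On each plane $\Pi_j$, $F$ is a non-zero boost or rotation. On $T_0$ it is either zero or $\ell\wedge\nu$, with $\ell$ null and $\nu\perp\ell$ a unit vector.

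*Step 1: the planes.* In a complexified plane $\Pi$, take null vectors with $F_{X_\pm}=\pm\lambda X_\pm$ and $2g(X_+,X_-)=1$. Then

$$Z(X_\pm)\epsilon=X_\pm\cdot(\eta\mp\lambda\epsilon).$$

Suppose $Z(X_+)\ne0$, so that $X_+\cdot\epsilon=0$. Eq. (11) for a non-null $Y\perp\Pi$ then gives $X_+\cdot\eta=0$, which contradicts the display. Thus $Z(X_+)=0$, and likewise $Z(X_-)=0$. It follows that

$$\eta=\lambda\Gamma\epsilon\neq0,\qquad \Gamma=[X_-\cdot,X_+\cdot],\qquad\Gamma^2=1.$$

The $\Gamma_j$ of different planes commute. Hence all $\lambda_j^2$ are equal, and $\Gamma_i\Gamma_j\epsilon=\pm\epsilon$.

*Step 2: $F|_{T_0}=\ell\wedge\nu$.* Take a null $\bar\ell\in T_0$, orthogonal to $\nu$, with $g(\ell,\bar\ell)=1$. Eq. (11) gives

$$Z(\ell)\epsilon=\ell\cdot\eta,\qquad (Z(\nu)-\ell)\cdot\epsilon=\nu\cdot\eta,\qquad(\nu+Z(\bar\ell))\cdot\epsilon=\bar\ell\cdot\eta.$$

We claim that $\ell\cdot\epsilon=\ell\cdot\eta=0$. If $r\ge1$, the first equation makes $\epsilon$ an eigenvector of the nilpotent matrix $\ell\cdot\Gamma_1$, and the claim follows.

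If $r=0$, there is a unit vector $e$ orthogonal to $\ell,\nu,\bar\ell$, and (11) gives $\eta=Z(e)\,e\cdot\epsilon$. Suppose $\ell\cdot\epsilon\ne0$. Multiplying the first equation by $\ell$ gives $Z(\ell)=0$. Hence $\ell\cdot\eta=0$, so $Z(e)=0$ and $\eta=0$. The second equation then makes $\epsilon$ an eigenvector of the nilpotent $\ell\cdot$, a contradiction. So $\ell\cdot\epsilon=0$, and then also $\ell\cdot\eta=0$.

Multiplying the third equation by $\ell$ now gives $\eta=0$, so $r=0$ by step 1. Then $Z$ vanishes on $\ell^\perp$, and $\nu\cdot\epsilon=-Z(\bar\ell)\epsilon$ forces $Z(\bar\ell)=\pm1$. Reversing $\ell$ and $\nu$ if necessary, we obtain (i).

*Step 3: $F|_{T_0}=0$.* Now $r\ge1$. For $Y\in T_0$ we have $Z(Y)\epsilon=\lambda_1Y\cdot\Gamma_1\epsilon$, and squaring gives $Z(Y)^2=\lambda_1^2\,g(Y,Y)$. Since $T_0$ is non-degenerate, $\dim T_0\le1$, and so $r\ge2$.

At most one plane is Lorentzian, so the common value $\lambda_j^2$ is negative and all the planes are spacelike. Hence $T_0$ is a timelike line, and $Z$ is real and spans it. Taking $X=Z$ in (11) gives $\eta=Z\cdot\epsilon$. Finally, $\pm\Gamma_i\Gamma_j$ are the spin lifts named in (ii). ∎

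### 1.4 The cases to be considered

On an open set where $F=0$ we take $A=0$. Then (9) and Lemma 2 give $dm=0$ and $s=0$. The metric is Einstein and $\epsilon$ is an ordinary Killing spinor. From now on $F\neq0$.

If $c=0$, Lemma 2 gives $M=0$. Hence $mF=0$, and so $m=0$.

If $c\ne0$, Lemma 3 applies with $Z=M/c=d\mu+\mu A$, where $\mu=m/c$. Since $Z$ is real and $\mu F=dZ+A\wedge Z$, the function $\mu$ is real. Since $Z\ne0$, $\mu$ is non-zero on an open dense set. There we can choose the gauge $m=c$, in which $Z=A$. Using $(n-1)\kappa=(2c-1)/4$, eq. (9) becomes

$$F_X\cdot\epsilon=\big(X\cdot A-A(X)\big)\cdot\epsilon,\qquad s\,\epsilon=-\tfrac14(2c+1)\,A\cdot\epsilon.\tag{12}$$

On an open dense set the causal type of $Z$ is locally constant. The case $n=3$, $c=-\frac12$ is treated in section 5.1. Otherwise $Z$ is timelike (section 2), null (section 4), or spacelike with $n=3$ (section 5.2).

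## 2. Timelike solutions

### 2.1 Two cases without solutions

Let $c=m=0$ and suppose that $V$ is timelike. Eq. (6) gives $d(V^2)=4kV^2A$, so $k=0$ and $n=4$. Then $dV=A\wedge V$, whence $F\wedge V=0$ and $F$ is a pure boost. By (10), $\epsilon$ is an eigenspinor of this boost, so a null vector annihilates it. This is a contradiction.

Next let $Z$ be timelike, with $c=-\frac12$ and $n\ge5$. Then $m$ is real and $k=(3-n)/2\ne0$. By Lemma 3(ii), both $V$ and $\Phi_V$ are proportional to $Z$. They are orthogonal, so $\Phi_V=0$. Eq. (6) again gives $d(V^2)=4kV^2A$, contradicting $F\neq0$.

### 2.2 Bundles over Kähler–Einstein spaces

Let $Z=A$ be timelike and $c\ne0,-\frac12$. By (12), $A=\alpha\theta$ with $\alpha$ real, $g(\theta,\theta)=-1$ and $\theta\cdot\epsilon=i\epsilon$. Thus $\Sigma\neq0$, $V$ is timelike, and no non-zero real vector annihilates $\epsilon$.

The imaginary part of the second equation in (12) is

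$$4c_1c_2=-(2c_1+1)\alpha.$$

If $c_1=-\frac12$ this forces $c_2=0$, which is excluded. So $\alpha$ is constant, and (5) reads

$$\nabla_X\epsilon=q\alpha\,\theta(X)\epsilon+\tfrac12(c+i\alpha)X\cdot\epsilon.\tag{13}$$

For $X\perp\theta$ put $JX=F_X/\alpha$, which is again orthogonal to $\theta$. Eq. (12) gives $JX\cdot\epsilon=iX\cdot\epsilon$, so $J^2=-1$. Let $T$ be the vector dual to $\theta$. Differentiating $\theta\cdot\epsilon=i\epsilon$ with (13) gives

$$\nabla_T\theta=0,\qquad\nabla_X\theta=c_1JX-(c_2+\alpha)X\quad(X\perp\theta).$$

On the other hand, $d\theta=F/\alpha=g(J\cdot,\cdot)$. Therefore $c_1=\frac12$, and then $c_2=-\alpha$. So $T$ is a Killing vector and $g=-\theta^2+h$, where $h$ is an almost Hermitian metric on the quotient with fundamental form $\omega=d\theta$.

Let $\nabla^h$ be the pulled-back connection of $h$. We have $\nabla_XT=\frac12JX$, and $\nabla_TX=\frac12JX$ for $T$-invariant $X\perp\theta$. For any spinor obeying the two algebraic conditions above, this gives

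$$\nabla_X\epsilon=\nabla^h_X\epsilon-\tfrac14JX\cdot\theta\cdot\epsilon=\nabla^h_X\epsilon+\tfrac14X\cdot\epsilon,$$

$$\nabla_T\epsilon=\nabla^h_T\epsilon-\tfrac18\omega\cdot\epsilon=\nabla^h_T\epsilon-\tfrac i8(n-1)\epsilon.$$

Since $q=-\frac i2(n-2)\alpha$ and $\theta(T)=-1$, eq. (13) is equivalent to

$$\nabla^h\epsilon=-\tfrac i2\Lambda\,\theta\otimes\epsilon,\qquad\Lambda=\tfrac14(n+1)+(n-2)\alpha^2.$$

Differentiating $JX\cdot\epsilon=iX\cdot\epsilon$ now gives $\nabla^hJ=0$, so $h$ is Kähler. On a Kähler manifold the spinors with $JX\cdot\epsilon=iX\cdot\epsilon$ form a parallel line bundle. Its curvature is $\frac i2$ times the Ricci form. The last equation is therefore locally solvable exactly when $\mathrm{Ric}^h=-\Lambda h$. We have obtained

$$\begin{gathered}g=-\theta^2+h,\qquad A=\alpha\theta,\qquad d\theta=\omega,\qquad \mathrm{Ric}^h=-\Lambda h,\\ k=\tfrac12-\tfrac i2(n-2)\alpha,\qquad m=\tfrac12-i\alpha.\end{gathered}\tag{14}$$

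Conversely, take any such data with $h$ Kähler and $\alpha$ a non-zero real constant. The calculation above produces the spinor, once the sign of the $\gamma_a$ is chosen so that $\theta\cdot\epsilon=i\epsilon$. The submersion formulae give $\mathrm{Ric}(T,T)=\frac14(n-1)$, vanishing mixed components, and $\mathrm{Ric}=\mathrm{Ric}^h+\frac12h$ on $\theta^\perp$. Hence $\mathrm{Ric}+(n-2)A\otimes A$ is proportional to $g$. As $A$ is Killing, the space is EW, and (12) gives $p=-\frac18$.

These Weyl structures are the Lorentzian form of a construction of Pedersen and Swann [5]. The spinor is the analogue of the Spin$^c$ Killing spinor of a Sasakian manifold [6]. What is added here is that they exhaust the timelike case, apart from section 5.1.

## 3. Null solutions without mass

Here $c=m=0$, $k=(4-n)/4$ and $V$ is null. By (10), the hypotheses of Lemma 1 hold automatically.

We use the notation of the appendix, where a prime denotes $\partial_v$. We call a $u$-dependent family of Riemannian metrics $h$ a *parallel base* if it has a spinor $\chi\neq0$ with $\nabla^h\chi=0$ and $\partial_u\chi=0$. Any fixed metric with a parallel spinor qualifies. The $u$-dependent families are those that arise for ordinary null parallel spinors [7].

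### 3.1 Dimensions other than six

Eq. (6) gives $dV=\frac12(6-n)A\wedge V$, and under (2) the 1-form $V$ scales by $e^{(6-n)\sigma/2}$. For $n\neq6$ we can therefore arrange $V=du$, and then $A=f\,du$.

Now $\nabla V=2qf\,du\otimes du$. Choosing $V=\partial_v$ as a vector, we get a metric (A1) with $S'=0$ and $H'=2qf$. We remove $S$ as explained in the appendix. Eqs. (A2)–(A4) then say exactly that the base is parallel, and

$$g=2du(dv+Hdu)+h,\qquad A=-\tfrac{2}{n-2}H'du.\tag{15}$$

By Lemma 1 and (A5), this is EW if and only if

$$2NH'+\tfrac{2(n-4)}{n-2}H'^2+H'\operatorname{tr}K+\rho+\Delta_hH=0.\tag{16}$$

This class is known [1–3], and for $n=3$ it is the dKP class [8]. Explicit solutions are given in [9]. A simple non-closed one has a flat base with a Cartesian coordinate $y$ and $H=vy-\frac{n-4}{6(n-2)}y^4$.

### 3.2 Six dimensions

Now $V=du$ in every gauge, and we choose one with $A(V)=0$. Then $\mathcal L_Vg=-2(A\otimes du+du\otimes A)$. The metric therefore has the form (A1), with $f=-\frac12H'$ and $S'=-2\mathsf A$.

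Multiplying (10) by $L$ gives $F(L,E_i)\gamma_i\epsilon=0$, that is, $\mathsf A'=0$. After removing the $v$-independent part of $S$,

$$g=2du(dv+Hdu-2v\mathsf A)+h,\qquad A=\mathsf A-\tfrac12H'du.\tag{17}$$

Eq. (A2) says only that $\epsilon=\chi$ is independent of $v$. Eq. (A3) is the Riemannian version of (1) with $n=4$ and $k=m=0$.

Let $\mathsf F=\mathsf d\mathsf A$. By (10) on the base, $\mathsf F\cdot\chi$ is a real multiple of $\chi$. Since $\mathsf F\cdot$ is anti-Hermitian, this multiple is zero. Hence $B=-2v\mathsf F$ drops out of (A4), and (1) is equivalent to

$$\nabla^h_i\chi=\tfrac12\gamma_{ij}\mathsf A_j\chi,\qquad\partial_u\chi=0.\tag{18}$$

The remaining EW equation is

$$2NH'+H'^2+H'\operatorname{tr}K+\rho+(\hat\nabla_i-4\mathsf A_i)G_i=v^2\,\mathsf F_{ij}\mathsf F_{ij},\tag{19}$$

with $G=\hat\nabla H-2H\mathsf A+2v\,\partial_u\mathsf A$. For $\mathsf A=0$ this reduces to (16).

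The first equation in (18) describes four-dimensional hyper-Hermitian geometry, which has non-closed examples [10]. This base was found in [1, 2], where the wave equation is given for $u$-independent bases only. The right-hand side of (19) is missing from that equation in [1, §6.4].

Every $u$-independent base occurs. With $H=\frac12v^2\Psi(y)$, eq. (19) becomes the linear elliptic equation

$$\nabla^h_i(\partial_i\Psi+2\mathsf A_i\Psi)=2\mathsf F_{ij}\mathsf F_{ij},$$

which is locally solvable. Since $\mathsf F\cdot\chi=0$, the form $\mathsf F$ is self-dual or anti-self-dual. So $\mathsf F\ne0$ implies $F\wedge F\ne0$. These spaces are not covered by the normal form $A=f\,du$ stated in the arXiv version of [3].

## 4. Null solutions with mass

Let $c\neq0$ and let $Z$ be null. For $n\ge4$ we are in case (i) of Lemma 3. The same conclusions hold for $n=3$ and $c\neq-\frac12$. Indeed, (12) makes $\epsilon$ an eigenvector of the nilpotent $Z\cdot$, so $Z\cdot\epsilon=0$. Then $F=\pm\star Z$ has the form $Z\wedge\nu$, and (12) gives $\nu\cdot\epsilon=-\epsilon$.

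Thus $V$ is null and $m$ is real. Since $\mu$ is real, so are $c$ and $k$. In the gauge $m=1$,

$$A\wedge V=0,\qquad cF=A\wedge\nu,\qquad\nu\cdot\epsilon=-\epsilon.$$

### 4.1 Form of the metric

The following steps parallel those for ordinary Killing spinors with null current [11]. Since $\bar\epsilon\,\nu\cdot=\bar\epsilon$,

$$\Phi_{ab}=\tfrac i2\bar\epsilon[\nu\cdot,\gamma_{ab}]\epsilon=\nu_aV_b-\nu_bV_a.$$

Eq. (6) then gives $dV=-2\nu\wedge V$. Hence $V=z^{-2}du$ for some functions $u$ and $z>0$, and $\nu=dz/z$ modulo $du$. Writing $A=f\,du$, the relation $cF=A\wedge\nu$ integrates to $f=w(u)\,z^{-1/c}$, with $w\neq0$.

Now apply (2) with $e^\sigma=z$. In the new gauge $A=f\,du+dz/z$, $m=1/z$, $|dz|=1$ and $dz\cdot\epsilon=-\epsilon$. So the last term of (5) vanishes. The spinor $\chi=z^{-q}\epsilon$ has vector bilinear $du$ and obeys

$$\nabla\chi=qf\,du\otimes\chi.$$

It follows that $\nabla du=2qf\,du\otimes du$. Differentiating $dz\cdot\chi=-\chi$ shows that $\nabla_Xdz$ annihilates $\chi$. By symmetry, $\nabla dz$ is also a multiple of $du\otimes du$.

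The gradients of $u$ and $z$ are therefore orthogonal and commute. We take them to be the coordinate vectors $\partial_v$ and $\partial_z$. Every metric component except $g_{uu}$ is then independent of $v$ and $z$, and $H'=2qf$. Removing $S$ gives

$$\begin{gathered}g=2du\big(dv+(2qfv+H_0)du\big)+dz^2+h,\\ A=f\,du+\frac{dz}z,\qquad f=w(u)\,z^{-1/c},\qquad m=\frac1z.\end{gathered}\tag{20}$$

Here $H_0=H_0(u,z,y)$, and $h=h(u,y)$ has dimension $n-3$. By (A2)–(A4), $\epsilon=z^q\chi$ solves (1) exactly when $dz^2+h$ is a parallel base with spinor $\chi$ and $\gamma_z\chi=-\chi$.

### 4.2 The Einstein–Weyl equation and the two weights

For any data (20) we have $M=z^{-1}f\,du$ and $cF=M\wedge dz$. So Lemma 1 applies, with $\tau_1=\tau_2=0$. Put

$$\Box=\partial_z^2-\frac{n-2}{z}\partial_z+\Delta_h.$$

By (A5), the one remaining equation is linear in $v$. The coefficient of $v$ gives $q\,\Box f=0$, that is,

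$$\frac qc\Big(\frac1c+n-1\Big)=0.$$

There are exactly two possibilities:

$$k=\tfrac12,\quad f=w(u)z^{-2};\qquad\text{or}\qquad k=-\frac{n(n-3)}{4(n-1)},\quad f=w(u)z^{n-1}.\tag{21}$$

The $v$-independent part is

$$\Box H_0=(n-2)\big(\partial_uf+2kf^2\big)-2qf\operatorname{tr}K-\rho.\tag{22}$$

For each $u$ this is a linear elliptic equation. It is locally solvable for every admissible base and every $w(u)$. In both cases $s=0$, so $p=-\frac12m^2$.

### 4.3 Explicit solutions

Take $w=1$ and a $u$-independent base. Since $\Box z^j=j(j-n+1)z^{j-2}$, particular solutions for the two weights are

$$H_0=\frac{n-2}{2(n+1)}\,z^{-2}\qquad\text{and}\qquad H_0=-\frac{(n-2)(n-3)}{4(n^2-1)}\,z^{2n}.$$

Any solution of $\Box H_0=0$ may be added. For example, in four dimensions

$$g=2du\Big(dv-\big(\tfrac53vz^3+\tfrac1{30}z^8\big)du\Big)+dz^2+dy^2,\qquad A=z^3du+\frac{dz}z$$

is a non-closed EW space with a Killing spinor of weight $-\frac13$.

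## 5. Remaining three-dimensional cases

### 5.1 Weight zero

For $n=3$, $c=-\frac12$ means $k=0$. Lemma 3 and (9) give, with $\mu=-2m$ real,

$$d\mu+\mu A=\pm\star F,\qquad p=-\tfrac18\mu^2.\tag{23}$$

These are the Lorentzian Gauduchon–Tod, or hyper-CR, equations [12].

Conversely, on an EW space obeying (23), choose the sign of the $\gamma_a$ so that $d\mu+\mu A$ is the 1-form $Z_0$ in the proof of Lemma 3. Then $I_a=0$ as a matrix, so $\gamma^a\Omega_{ab}=0$ by (7). Let $\Omega^a$ be the dual of $\Omega_{ab}$. The last equation becomes $\gamma_{ab}\Omega^b=0$. Contracting gives $\gamma_b\Omega^b=0$, and hence $\Omega_a=0$.

So (1) has two independent solutions. This is the Lorentzian counterpart of a result of Buchholz [4].

### 5.2 Spacelike Weyl form

Let $c\ne0,-\frac12$ and let $Z=A$ be spacelike. By (12), $A\cdot\epsilon=\alpha\epsilon$ with $\alpha$ real and non-zero. In three dimensions such an eigenspinor is annihilated by a null vector orthogonal to $A$. So $V$ is null, $A(V)=0$, and $k$ is real.

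As in section 4.1, $\Phi$ is proportional to $A\wedge V$. By (6), $\nabla V$ is a combination of $A\otimes V$ and $V\otimes A$. Hence $V$ is hypersurface-orthogonal and non-expanding. We can use (A1) with $h=dx^2$, $\gamma_x\epsilon=\epsilon$ and $A=f\,du+\alpha\,dx$, and we write $S$ for the single component $S_x$.

The $E$ and $N$ components of the first equation in (12) give

$$\alpha'=0,\qquad f'=-\alpha,\qquad Ef-\partial_u\alpha=f.\tag{24}$$

Eqs. (A2) and (A4) give $S'=-2(c+\alpha)$ and $H''=-2q\alpha$. The $v$-derivative of the last equation in (24) is $\partial_x\alpha=\alpha(1+S')$.

Using these relations, the $v^2$ coefficient of $G$ is $-q\alpha$. Since $1+2c=4k$, the $v^2$ coefficient of (A5) is

$$q\alpha(1-S'-\alpha)+(q+1)\alpha^2=2k\,\alpha\,(\alpha+2q).$$

As $k\neq0$, we find $\alpha=-2q\ne0$ and $S'=-1$.

Shift $v$ so that $f=2qv$. Then (24) gives $S=-v$. Eq. (A3) says that $\partial_x\epsilon$ is a constant multiple of $\epsilon$. Its compatibility with (A4) shows that $H'-4q^2v$ depends only on $u$. We remove this term by $u\to\tilde u(u)$, $v\to v/\partial_u\tilde u$. What is left of (A5) is an ordinary differential equation:

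$$\begin{gathered}g=2du\big(dv-v\,dx+(2q^2v^2+H_0)du\big)+dx^2,\qquad A=2q(v\,du-dx),\\ m=\tfrac12+2q,\qquad\partial_x^2H_0=(1-2q)\,\partial_xH_0,\qquad H_0=H_0(u,x).\end{gathered}\tag{25}$$

Conversely, let $q\neq0$ be any real number. Take a constant spinor $\epsilon_0$ with $L\cdot\epsilon_0=0$ and $\gamma_x\epsilon_0=\epsilon_0$. Then $\epsilon=e^{(1/2-2q^2)x}\epsilon_0$ solves (A2)–(A4). The relations (24) hold, so Lemma 1 applies with $\tau_1=c\alpha$ and $\tau_2=2\alpha$. Hence (25) is EW.

For $H_0=0$ the metric is spacelike warped $AdS_3$. EW structures on three-dimensional near-horizon metrics are discussed in [13].

## 6. Summary

Sections 1–5 prove the following.

**Theorem.** *Let $(g,A)$ be a connected Lorentzian EW space of dimension $n\ge3$. Let $\epsilon\ne0$ solve (1) for some $k\in\mathbb C$ and some complex function $m$. Every point of an open dense set has a neighbourhood on which one of the following holds, up to a Weyl transformation and the sign of the $\gamma_a$.*

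0. *$A=0$, $m$ is constant, $\mathrm{Ric}=-(n-1)m^2g$, and $\epsilon$ is an ordinary Killing spinor.*
1. *$k=\frac{4-n}4$ and $m=0$. The space is (15), with a parallel base and $H$ solving (16).*
2. *$n=6$, $k=-\frac12$ and $m=0$. The space is (17), with a base obeying (18) and $H$ solving (19).*
3. *$k=\frac12$. The space is (20), with $f=w(u)z^{-2}$, a parallel base with $\gamma_z\chi=-\chi$, and $H_0$ solving (22).*
4. *$k=-\frac{n(n-3)}{4(n-1)}$. The space is as in class 3, with $f=w(u)z^{n-1}$.*
5. *$n$ is odd and $k=\frac12+it$ with $t$ real and non-zero. The space is (14), over a Kähler–Einstein base.*
6. *$n=3$ and $k=0$. The space is hyper-CR, eq. (23).*
7. *$n=3$ and $k\in\mathbb R\setminus\{\frac12\}$. The space is (25).*

*Conversely, all such data define an EW space with a local solution of (1). Non-closed solutions exist exactly for the weights in the opening table.*

The non-closed spaces in classes 3, 4 and 5 carry no parallel spinor of any weight. By section 1.4 such a spinor would have $c=0$, and (10) would make $-4(n-1)p$ an eigenvalue of $F\cdot$. In these classes $p$ is real and non-zero, while $F\cdot$ is nilpotent (classes 3 and 4) or has imaginary eigenvalues (class 5). They therefore lie outside the classifications of [1–3], which answers the question raised in [1].

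For $n\ge4$ classes 3 and 4 also differ from each other. In the unique gauge with $p=-\frac12$, the relation $cF=A\wedge\nu$ determines $|c|$, which is $\frac12$ in class 3 and $\frac1{n-1}$ in class 4. To our knowledge neither family has been described before.

The classification is local, and we have not studied how the classes can be joined across the nowhere dense set that was excluded. In class 0 the problem is the classical one of Killing spinors on Lorentzian Einstein manifolds, to which we add nothing.

## Appendix. Geometrical data for Kundt metrics

Consider

$$g=2du(dv+Hdu+S)+h,\qquad A=f\,du+\mathsf A,\qquad h'=0.\tag{A1}$$

Here $h$ is a Riemannian metric in coordinates $y$, $S$ and $\mathsf A$ are 1-forms in the $dy$, and $\mathsf d$ is the exterior derivative in $y$. A $v$-independent term $S_0$ in $S$ can be removed by letting the coordinates $y$ follow the flow of $-h^{-1}S_0$ in $u$.

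Put $K=\frac12\partial_uh$ and $\rho=\partial_u\operatorname{tr}K+K_{ij}K_{ij}$. Choose an orthonormal coframe of $h$ with $\partial_ue^i=K_{ij}e^j$. Derivatives $\partial_u$ of spinors refer to this frame. Define

$$L=\partial_v,\qquad N=\partial_u-H\partial_v,\qquad E_i=e_i-S_i\partial_v,$$

$$\hat\nabla_i=\nabla^h_i-S_i\partial_v,\qquad G=\hat\nabla H-(\partial_uS-HS'),\qquad B=\mathsf dS-S\wedge S'.$$

The brackets are $[L,N]=-H'L$, $[L,E_i]=-S_i'L$ and $[N,E_i]=G_iL-K_{ij}E_j$. The bracket $[E_i,E_j]$ is the lift of $[e_i,e_j]$ minus $B_{ij}L$. The Koszul formula gives

$$\begin{aligned}\nabla_LL&=0,&\nabla_NL&=H'L+\tfrac12S_i'E_i,&\nabla_iL&=\tfrac12S_i'L,\\ \nabla_LN&=\tfrac12S_i'E_i,&\nabla_NN&=-H'N-G_iE_i,&\nabla_iN&=-\tfrac12S_i'N+(K_{ij}+\tfrac12B_{ij})E_j.\end{aligned}$$

Moreover $g(\nabla_LE_i,E_j)=0$ and $g(\nabla_NE_i,E_j)=\frac12B_{ij}$. The components $g(\nabla_lE_i,E_j)$ are those of $h$.

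Spinors with $L\cdot\epsilon=0$ are identified with spinors of $h$. For them,

$$\nabla_X\epsilon=X(\epsilon)+\tfrac12g(N,\nabla_XL)\epsilon+\tfrac12g(E_i,\nabla_XL)\gamma_iN\cdot\epsilon+\tfrac14g(E_i,\nabla_XE_j)\gamma_{ij}\epsilon.$$

Insert this in (5), and split the $N$ component into its parts in the kernel of $L\cdot$ and the image of $N\cdot$. Eq. (1) becomes equivalent to

$$\partial_v\epsilon=0,\qquad\big(\mathsf A+\tfrac12S'+m\big)\cdot\epsilon=0,\tag{A2}$$

$$\nabla^h_i\epsilon=\big(q\mathsf A_i-\tfrac14S_i'\big)\epsilon+\tfrac12\gamma_i(\mathsf A+m)\cdot\epsilon,\tag{A3}$$

$$\partial_u\epsilon=\big(qf-\tfrac12H'+\tfrac18B\big)\cdot\epsilon.\tag{A4}$$

For the curvature we use the identity

$$\mathrm{Ric}(N,N)=\operatorname{div}\nabla_NN-N(\operatorname{div}N)-\operatorname{tr}(\nabla N\circ\nabla N).$$

The formulae above give $\operatorname{div}N=\operatorname{tr}K-H'$, together with

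$$\operatorname{div}(G_iE_i)=\hat\nabla_iG_i-S_i'G_i,$$

$$\operatorname{tr}(\nabla N\circ\nabla N)=H'^2+S_i'G_i+K_{ij}K_{ij}-\tfrac14B_{ij}B_{ij}.$$

Adding $(\nabla_NA)(N)=Nf+H'f+\mathsf A_iG_i$ and $A(N)^2=f^2$, as in (3), yields

$$\begin{aligned}(n-2)P(N,N)={}&-\hat\nabla_iG_i-H'\operatorname{tr}K-\rho+\tfrac14B_{ij}B_{ij}\\&+(n-2)\big(Nf+H'f+f^2+\mathsf A_iG_i\big).\end{aligned}\tag{A5}$$

For near-horizon metrics, the first line reproduces the leading term of eq. (B.1) of [14], including the term quadratic in $B$.
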